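\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\E}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Wg}{\mathcal W}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\GG}{\Gamma\backslash G}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Patterson--Sullivan and Wigner distributions]
{Patterson--Sullivan and Wigner distributions on arbitrary locally symmetric spaces}
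\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anantharaman and Zelditch proved that the Wigner and Patterson--Sullivan
distributions of an eigenfunction on a compact hyperbolic surface differ by
$O(1/r)$. We prove that on every locally symmetric space of noncompact type, of
any rank and any volume, they differ by $O(1/d)$, where $d$ is the distance from
the spectral parameter to the walls of the Weyl chamber. The constant does not
depend on the discrete group. This follows from a local estimate for all
eigenfunctions of exponential growth, in which the rate $1/d$ is optimal. We also
show that the Patterson--Sullivan distribution is exactly the time average of the
Wigner distribution, and that it is the residue of a dynamical zeta function on
finite volume hyperbolic manifolds of every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

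\section{Introduction, statement of results}

In \cite{AZ1}, Anantharaman and Zelditch attached to each Laplace eigenfunction
on a compact hyperbolic surface a distribution invariant under the geodesic flow,
its Patterson--Sullivan distribution. They showed that it is asymptotic to the
Wigner distribution and that it is a residue of a dynamical zeta function, and
they expected similar results on hyperbolic manifolds of finite volume. We
confirm this expectation. Our main aim is broader: to prove the asymptotic
equality with no assumption on the discrete group or on the rank, and in the
largest possible range of spectral parameters.

Let $G=KAN$ be a connected noncompact semisimple Lie group with finite center,
and $X=G/K$. We use the customary notation $M$, $P=MAN$, $\bar P=MA\bar N$,
$\Sigma^+$, $\rho$, and write $\Wg$ for the Weyl group. Let $(Y_i)$ be an
orthonormal basis of $\fn$ made of root vectors $Y_i\in\fg_{\alpha_i}$. Elements
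of $\fg$ act as left invariant vector fields, which we use to define $C^p$ norms.
We put $a^h(g)=a(gh)$, $|g|=\operatorname{dist}(K,gK)$ and $G_\ell=\{|g|\le\ell\}$.

For $\lambda\in\fa^*_\C$, let $\E_\lambda$ be the joint eigenspace of the invariant
differential operators on $X$ which contains $ne^HK\mapsto e^{(\lambda+\rho)(H)}$. Set
\[
d(\lambda)=\min_{\alpha\in\Sigma^+}\frac{|\langle\Im\lambda,\alpha\rangle|}{|\alpha|},
\qquad \|\phi\|_R=\big\|e^{-R|g|}\phi\big\|_{L^2(G)} .
\]
Suppose that $d(\lambda),d(\mu)>0$ and that $\phi\in\E_\lambda$, $\psi\in\E_{-\mu}$
grow at most exponentially. Their boundary values are the unique distributions
$T^+,T^-$ on $G$ such that
\begin{equation}\label{BV}
\begin{aligned}
T^+(gme^Hn)&=e^{(\lambda-\rho)(H)}T^+(g),&\qquad \phi(g)&=\textstyle\int_KT^+(gk)\,dk,\\
T^-(gme^H\bar n)&=e^{(\rho-\mu)(H)}T^-(g),& \psi(g)&=\textstyle\int_KT^-(gk)\,dk .
\end{aligned}
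\end{equation}
The \emph{Wigner} and \emph{Patterson--Sullivan distributions} of the pair are
\begin{equation}\label{DEF}
W=T^+\psi,\qquad PS=\mathbf c(\mu)\,T^+T^-,
\end{equation}
where $\mathbf c$ is Harish-Chandra's function. The second product is defined
because $g\mapsto(gP,g\bar P)$ is a submersion. Both distributions are right
$M$-invariant, and $PS$ is right $A$-invariant if $\lambda=\mu$. In Zelditch's
quantization, $W(a)=\int_X(Op(a)\phi)\psi$. The distributions of a single
eigenfunction $\phi$ with imaginary $\lambda$ are obtained by taking
$\psi=\bar\phi$, $\mu=\lambda$. On a compact surface they are those of \cite{AZ1},
with $PS$ normalized to have the same total mass as $W$. The description of $PS$
as a product comes from \cite{AZ2,GHW}.

Our first result involves no discrete group. Put
\[
D_\mu=\sum_i\frac{Y_i^2}{2\langle\mu,\alpha_i\rangle}.
\]

\begin{thm}\label{local}
For each $R\ge1$ there are $C,p$, depending only on $G$ and $R$, with the following
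property. Let $|\Re\lambda|,|\Re\mu|\le R$, let $\Im\lambda$ and $\Im\mu$ lie in the
same Weyl chamber, and suppose that $d=\min(d(\lambda),d(\mu))\ge1/R$. If
$\phi\in\E_\lambda$, $\psi\in\E_{-\mu}$ and $\|\phi\|_R,\|\psi\|_R\le1$, then for all
smooth $a$ supported in $G_1$,
\begin{align}
|W(a)|+|PS(a)|&\le C\|a\|_{C^p},\label{E0}\\
|W(a)-PS(a)|&\le Cd^{-1}\|a\|_{C^p},\label{E1}\\
|W(a)-PS(a)-PS(D_\mu a)|&\le Cd^{-2}\|a\|_{C^p}.\label{E2}
\end{align}
\end{thm}

No relation between $d$ and $|\lambda|$ is assumed; for instance $d$ may be
$\log\log|\lambda|$. The theorem applies to Eisenstein series and to resonant
states. For square integrable eigenfunctions it has a global form, which comes with
an exact formula. For these eigenfunctions $-\bar\lambda\in\Wg\lambda$, so
$d(\lambda)>0$ forces $\lambda$ to be imaginary.

\begin{thm}\label{global}
Let $\Gamma\subset G$ be any discrete subgroup and let $\lambda\in i\fa^*$ with
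$d=d(\lambda)>0$. Let $\phi\in\E_\lambda$ and $\psi\in\E_{-\lambda}$ be unit vectors of
$L^2(\GG)$. Then $W$ and $PS$ extend to the functions $a$ on $\GG$ which are bounded
with all their derivatives, and:

\noindent{\bf (i)} If $d\ge1$, then \eqref{E0}--\eqref{E2} hold for all such $a$, with
$\mu=\lambda$ and with $C,p$ depending only on $G$.

\noindent{\bf (ii)} If $H$ lies in the open positive chamber of $\fa$, and
$w\lambda(H)\ne\lambda(H)$ for $w\ne1$, then
\[
PS(a)=\lim_{T\to\infty}\frac1T\int_0^TW(a^{\exp tH})\,dt .
\]
In particular $PS(1)=\int_{\GG}\phi\psi\,dg$.
\end{thm}

The asymptotic formula of \cite{AZ1} was extended to compact quotients of rank one
by Hilgert and Schr\"oder \cite{HS}. Hansen, Hilgert and Schr\"oder \cite{HHS} treated
compact quotients of any rank, for parameters at bounded distance from a fixed
regular ray. Delarue and Palmirotta \cite{DP} treated resonant states on convex
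cocompact surfaces, with a remainder expressed through Sobolev norms of $W$ or $PS$
themselves. The identity $PS(1)=\int\phi\psi$ is the pairing formula, proved for
compact quotients of rank one in \cite{AZ1,DFG,GHW}. On compact surfaces, Han
\cite{Han} recently compared $W(a^{\exp tH})$ with $W(a)$ for positive times up to any
multiple of $\log|\lambda|$.

\begin{cor}\label{lift}
Let $\phi_j\in\E_{\lambda_j}$ be unit vectors of $L^2(\GG)$ with $d(\lambda_j)\to\infty$.
Then $W_j$ and $PS_j$ have the same limit points in $\mathcal D'(\GG)$. Each of them is
a positive $MA$-invariant measure of mass at most one, whose projection to
$\Gamma\backslash X$ is the corresponding limit of $|\phi_j|^2dx$.
\end{cor}

Silberman and Venkatesh \cite{SV} obtained $A$-invariant lifts when
$d(\lambda_j)\ge\epsilon|\lambda_j|$. For other sequences, Silberman \cite{Si} proved
invariance under a subgroup of $A$ determined by the limit of $\lambda_j/|\lambda_j|$.

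One may ask whether $d(\lambda)$ can be replaced by $|\lambda|$, or the rate improved.
The next theorem answers both questions.

\begin{thm}\label{sharp}
{\bf (i)} For every $G$ and $R>2|\rho|+1$ there are $c,d_0>0$ and finitely many test
functions $a_i$ supported in $G_1$ with the following property. For every
$\lambda\in i\fa^*$ with $d(\lambda)\ge d_0$, some $\phi\in\E_\lambda$ with $\|\phi\|_R=1$ satisfies
$\max_i|W(a_i)-PS(a_i)|\ge c/d(\lambda)$.

\noindent{\bf (ii)} On any product of two compact hyperbolic surfaces there are
normalized joint eigenfunctions with $|\lambda_j|\to\infty$ and $d(\lambda_j)\ge1$ for
which $W_j-PS_j\not\to0$.

\noindent{\bf (iii)} Let $\Gamma$ be a lattice in a simple group of rank one, and let
$\phi_j$ be as in Corollary~\ref{lift}. Then $d(\lambda_j)(W_j-PS_j)\to0$ in
$\mathcal D'(\GG)$ if and only if every limit point of $W_j$ is a multiple of Haar measure.
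\end{thm}

On a given compact surface, then, replacing the remainder $O(1/r_j)$ of \cite{AZ1} by
$o(1/r_j)$ is equivalent to quantum unique ergodicity. Part (iii) is closely related to
a criterion of Han \cite{Han} for compact surfaces, stated in terms of Egorov's theorem
at the Ehrenfest time. Both proofs end by showing that a finite measure killed by the
horocyclic Laplacian is horocycle invariant.

Our last result concerns closed geodesics. Let $G$ be simple, adjoint and of rank one.
Scale the metric so that the short root $\alpha$ has length one, and use $\alpha$ to identify
$\fa_\C^*$ with $\C$. For $a\in C_c^\infty(\GG/M)$ put
\[
\Zc(s;a)=\sum_\gamma\frac{e^{-sL_\gamma}}{\det(1-P_\gamma)}\int_{\gamma_0}a
\qquad(\Re s>2\rho).
\]
Here $\gamma$ runs over the oriented closed geodesics, $L_\gamma$ is the length, $\gamma_0$
the underlying primitive geodesic and $P_\gamma$ the contracting part of the Poincar\'e
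map. For surfaces this is the function $\Zc$ of \cite{AZ1}.

\begin{thm}\label{zeta}
Let $\Gamma\subset G$ be discrete and torsion free. Then $\Zc(s;a)$ extends holomorphically
to $\{\Re s>\rho,\ \Im s\ne0\}$, and for every real $r\ne0$
\[
\lim_{\epsilon\downarrow0}\epsilon\,\Zc(\rho+ir+\epsilon;a)=\sum_jPS_{\phi_j}(a),
\]
where $(\phi_j)$ is an orthonormal basis, possibly empty, of $\E_{ir}\cap L^2(\GG)$.
If $\Gamma\backslash X$ is a real hyperbolic manifold of finite volume, then $\Zc(s;a)$ is
meromorphic on $\C$. Its nonreal poles in $\Re s\ge\rho$ are therefore simple, occur only at
$L^2$ eigenvalues, and have these sums as residues.
\end{thm}

For compact quotients see \cite{AZ1,Em} and \cite{GHW,SWB}; the paper \cite{SWB} also
continues weighted zeta functions of open hyperbolic systems with compact trapped set.
For the meromorphic continuation in the presence of cusps we use the resolvent of the
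geodesic flow constructed by Guedes Bonthonneau and Weich \cite{GW}.

The proofs in \cite{AZ1,HHS} start from a bound on $PS$ which is polynomial in $|\lambda|$
and remove the loss by a long stationary phase expansion. This fails if $d$ is smaller than
every power of $|\lambda|$, so we have to avoid any such loss. In \S\ref{bounds} we recover the
$K$-types of $T^\pm$ from $\phi,\psi$ by kernels supported in balls of logarithmic radius,
a scale which also occurs in \cite{BK}. In \S\ref{phase} we put all components of the Iwasawa
projection in Morse form at once. This is the Gindikin--Karpelevich reduction read as a change
of variables, as in \cite{Lu}; stationary phase estimates uniform near the walls go back to
\cite{DKV}. In \S\ref{proof} we bound $PS$ by rescaling a single oscillating test function.
That argument resembles the one in \cite{CZ}, and the iteration used for surfaces in \cite{Han}.
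We have not tried to minimize $p$, and we do not treat zeta functions in higher rank.

\section{Background}\label{back}

We collect the standard facts that we use; general references are \cite{H1,H2}. Let $\theta$ be
the Cartan involution. The inner product on $\fg$ is $-\mathsf B(\cdot,\theta\cdot)$, where $\mathsf B$
is a fixed positive multiple of the Killing form, and $H_\alpha\in\fa$ is dual to $\alpha$. We write
$\Sigma_0^+$ for the indivisible positive roots, $m_\beta=\dim\fg_\beta$, and
$\nu_\beta=\langle\nu,\beta\rangle/|\beta|^2$. Compact groups have mass one.

\subsection{Boundary values}
Define $\Hc$ by $g\in Ke^{\Hc(g)}N$. Put $B=K/M$, $\langle gK,kM\rangle=-\Hc(g^{-1}k)$ and
$\Pc_\nu T(y)=\int_Be^{(\nu+\rho)\langle y,b\rangle}T(b)\,db$. If $d(\lambda)>0$ or $\lambda=\rho$,
then $\Pc_\lambda$ is a bijection from $\mathcal D'(B)$ onto the elements of $\E_\lambda$ of at most
exponential growth \cite{OS,BS}. By the mean value property, these are the $\phi$ with
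$\|\phi\|_R<\infty$ for some $R$. A distribution $T^+$ which transforms as in \eqref{BV} is determined
by its restriction to $K$, and its $K$-average is $\Pc_\lambda(T^+|_K)$. This gives existence and
uniqueness in \eqref{BV}, and
\begin{equation}\label{poisson}
\phi(gy)=\int_Ke^{(\lambda+\rho)\langle y,kM\rangle}T^+(gk)\,dk\qquad(g\in G,\ y\in X).
\end{equation}
The same holds for $T^-$ with the opposite positive system.

Suppose that $\mu$ is imaginary and regular and that $\psi$ is left $K$-finite, so that $T^-$ is smooth.
For $H$ in the open positive chamber, the asymptotic expansion of Poisson transforms \cite{BS} gives
\begin{equation}\label{HC}
e^{t\rho(H)}\psi(ge^{-tH})=\mathbf c(\mu)e^{t\mu(H)}T^-(g)+\sum_{w\ne1}e^{tw\mu(H)}b_w(g)+o(1)
\qquad(t\to+\infty)
\end{equation}
in $C^\infty(G)$, with smooth functions $b_w$.

\subsection{The open cell and the $\mathbf c$-function}
For $n\in N$ put $\Theta(n)=\Hc(\theta n)$, so that $n\in k(n)e^{-\Theta(n)}\bar N$ with $k(n)\in K$.
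The map $n\mapsto k(n)M$ is a diffeomorphism onto a dense open subset of $B$, the open cell. We
normalize $dn$ so that $db=e^{-2\rho(\Theta(n))}dn$. Then
\begin{equation}\label{GK}
\mathbf c(\mu)=\int_Ne^{-(\mu+\rho)(\Theta(n))}dn
=c_0\prod_{\beta\in\Sigma_0^+}
\frac{2^{-\mu_\beta}\Gamma(\mu_\beta)}
{\Gamma\big(\frac{\mu_\beta+m_\beta/2+1}2\big)\Gamma\big(\frac{\mu_\beta+m_\beta/2+m_{2\beta}}2\big)} .
\end{equation}
The integral converges when $\Re\mu$ is in the open positive chamber \cite[Ch.~IV, \S6]{H1}.

\subsection{Non-Euclidean Fourier analysis}\label{FA}
Put $\hat f(\nu,b)=\int_Xf(y)e^{(\nu+\rho)\langle y,b\rangle}dy$. Helgason's Paley--Wiener theorem
\cite[Ch.~III, Theorem 5.1]{H2} describes the transforms of the smooth functions supported in the ball of
radius $t$ about the origin. They are the smooth functions $\Phi(\nu,b)$, entire in $\nu$, which are
$O((1+|\nu|)^{-L}e^{t|\Re\nu|})$ for every $L$ and for which $\nu\mapsto\Pc_{-\nu}\Phi(\nu,\cdot)$ is
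$\Wg$-invariant.

Let $V_m\subset L^2(B)$ be spanned by the eigenfunctions of the Casimir operator of $K$ with eigenvalue
at most $m^2$ in modulus. The normalized intertwining operators $U_w(\nu)$ preserve $V_m$ and are rational
in $\nu$ there. They are unitary for imaginary $\nu$, and satisfy $U_1=1$ and
$\Pc_{-w\nu}U_w(\nu)=\Pc_{-\nu}$. Each is a product of rank one operators, at most one for each
$\beta\in\Sigma_0^+$. Each factor is diagonal in a basis of $V_m$ independent of $\nu$, with
eigenvalues $Q(-\nu_\beta)/Q(\nu_\beta)$. Here $Q$ is one of Kostant's polynomials
\[
Q(z)=\Big(\frac{z+m_\beta/2+m_{2\beta}}2\Big)_{l}\Big(\frac{z+m_\beta/2+1}2\Big)_{l'},
\qquad l,l'=O(1+m),
\]
written with Pochhammer symbols; see \cite[Ch.~III, \S11 and Ch.~VI, \S3]{H2}. Hence, for a constant
$C_0$ depending only on $G$,
\begin{equation}\label{poles}
\prod_{\beta\in\Sigma_0^+}\ \prod_{j\in\frac12\Z,\ |j|\le C_0(1+m)}(\nu_\beta-j)^2\cdot U_w(\nu)|_{V_m}
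\quad\text{is a polynomial in }\nu .
\end{equation}

\section{Local bounds for boundary values and microlocal lifts}\label{bounds}

In \S\S\ref{bounds}--\ref{proof} the hypotheses of Theorem~\ref{local} are in force. Constants and orders
of norms depend only on $G$ and $R$, unless indicated otherwise. For $v\in C^\infty(B)$ define the smooth functions
\[
\phi_v(g)=\int_Kv(k)T^+(gk)\,dk,\qquad\psi_v(g)=\int_Kv(k)T^-(gk)\,dk .
\]

\subsection{The $K$-types of the boundary values}

\begin{prop}\label{Ktype}
There are $C,s$ such that for all $m,\ell\ge0$ and $v\in V_m$,
\[
\|\phi_v\|_{L^2(G_\ell)}\le C(2+m)^se^{R\ell}\,\|v\|_{L^2}\|\phi\|_R .
\]
The same holds for $\psi_v$.
\end{prop}

\begin{proof}
For $f\in C_c^\infty(X)$ put $S_fu(g)=\int_Xf(y)u(gy)\,dy$. By \eqref{poisson}, $S_f\phi=\phi_v$ whenever
$\hat f(\lambda,\cdot)=v$. If $u\in L^2(X)$, the Plancherel theorem provides a positive measure $\sigma_u$ on
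$i\fa^*$, of mass $\|u\|^2$, such that
\[
\int_Gu(gy)\overline{u(gy')}\,dg=
\int\!\!\int_Be^{(\nu+\rho)\langle y,b\rangle}\,\overline{e^{(\nu+\rho)\langle y',b\rangle}}\,db\,d\sigma_u(\nu);
\]
the inner integral is the spherical function. Therefore
\begin{equation}\label{opnorm}
\|S_fu\|_{L^2(G)}\le\sup_{\nu\in i\fa^*}\|\hat f(\nu,\cdot)\|_{L^2(B)}\,\|u\|_{L^2(X)} .
\end{equation}

We now construct a multiplier which cancels the poles of the $U_w$. For $z\in\C\setminus\{0\}$ let
\[
E_z(\zeta)=\Big(1-\frac{\zeta^2}{z^2}\Big)\Big(\frac{\sinh(\zeta/|z|)}{\zeta/|z|}\Big)^6 .
\]
Then $E_z(0)=1$ and $E_z(z)=0$. For real $y$ we have $(\sin y/y)^2\le(1+y^2/3)^{-1}$, so $|E_z|\le1$ on $i\R$.
By Phragm\'en--Lindel\"of, $|E_z(\zeta)|\le e^{6|\Re\zeta|/|z|}$.

For each $w\ne1$ choose $\beta(w)\in\Sigma_0^+$ whose wall separates $\Im\lambda$ from $w\Im\lambda$. Let $F_0$ be
the Laplace transform of a smooth probability density on the unit ball of $\fa$. With $\beta,j$ as in
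\eqref{poles}, put
\[
F(\nu)=F_0(\nu-\lambda)\prod_{\beta,j}E_{j-\lambda_\beta}\big((\nu-\lambda)_\beta\big)^2
\prod_{w\ne1}E_{(w\lambda-\lambda)_{\beta(w)}}\big((\nu-\lambda)_{\beta(w)}\big).
\]
Then $F(\lambda)=1$ and $F(w\lambda)=0$ for $w\ne1$. Since $|j-\lambda_\beta|\ge c(1+|j|)$ and
$|(w\lambda-\lambda)_{\beta(w)}|\ge c$, we have
\[
|F(\nu)|\le e^{t|\Re(\nu-\lambda)|}\qquad\text{with}\quad t=C\log(2+m).
\]
By \eqref{poles} and the decay of $F_0$, the function $F(\nu)U_w(\nu)v$ is entire and obeys the
Paley--Wiener bounds of type $t$. The constants in those bounds may depend on $\lambda$ and $m$; they will
not be used. Set
\[
\Phi(\nu)=\sum_{w\in\Wg}F(w^{-1}\nu)\,U_w(w^{-1}\nu)v .
\]
Then $\Pc_{-\nu}\Phi(\nu)=\sum_wF(w^{-1}\nu)\Pc_{-w^{-1}\nu}v$ is $\Wg$-invariant. Hence $\Phi=\hat f$ with $f$
supported in the ball of radius $t$. Moreover $\Phi(\lambda)=v$, and by unitarity
$\|\Phi(\nu)\|\le|\Wg|e^{Rt}\|v\|$ on $i\fa^*$. On $G_\ell$, the function $\phi_v=S_f\phi$ depends only on the
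restriction of $\phi$ to $G_{\ell+t}$. So \eqref{opnorm} gives
\[
\|\phi_v\|_{L^2(G_\ell)}\le|\Wg|\,e^{Rt}e^{R(\ell+t)}\|v\|\,\|\phi\|_R .\qedhere
\]
\end{proof}

\subsection{A bilinear functional}
For $F\in C_c^\infty(G\times K)$ put
\[
I(F)=\int_G\int_KF(g,k)\,T^+(g)T^-(gk)\,dk\,dg .
\]
The product is defined because $(g,k)\mapsto(gP,gk\bar P)$ is a submersion. It depends continuously on
$T^\pm$, so changes of variables may be justified by approximating $T^\pm|_K$ by smooth functions. We have
$I(a\otimes v)=\int aT^+\psi_v\,dg$, and in particular $I(a\otimes1)=W(a)$.

\begin{lem}\label{apriori}
There is $p_0$ such that $|I(F)|\le Ce^{2R\ell}\|F\|_{C^{p_0}}$ for $F$ supported in $G_\ell\times K$.
\end{lem}

\begin{proof}
Replace $g$ by $gk_1$ and average over $k_1$. This gives
\[
I(F)=\int_G\int_{K\times K}F(gk_1,k_1^{-1}k_2)\,T^+(gk_1)T^-(gk_2)\,dk_1dk_2\,dg
=\sum_{i,j}\int_{G_\ell}F_{ij}\,\phi_{v_i}\psi_{v_j}\,dg .
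\]
Here $(v_i)$ is an orthonormal basis of $L^2(B)$ made of Casimir eigenfunctions, and the $F_{ij}(g)$ are the
Fourier coefficients of $F(gk_1,k_1^{-1}k_2)$. They decay like any prescribed power of the eigenvalues if
$p_0$ is large. Apply the Cauchy--Schwarz inequality and Proposition~\ref{Ktype}.
\end{proof}

\begin{lem}\label{offdiag}
If $v\in C^\infty(B)$ vanishes near $eM$, then $|I(a\otimes v)|\le C_vd^{-2}\|a\|_{C^{p_0+2}}$ for $a$
supported in $G_1$.
\end{lem}

\begin{proof}
We have $G=\bigsqcup_w\bar Nw\bar P$ and $\bar Nw\bar P\subset wN\bar P$, and the cell with $w=1$ is $\bar P$.
So the open sets $K\cap wN\bar P$ with $w\ne1$ cover $K\setminus M$. By a partition of unity we may assume
that $v$ is supported in one of them.

Fix a unit vector $H\in\fa$. For $k=wn\bar p$, let $Y(k)$ be the projection of $\Ad(wn)H$ to $\fa\oplus\fn$
along $\fk$. Let $Y'(k)$ be the projection of $\Ad(k^{-1})Y(k)$ to $\fk$ along $\fa\oplus\bar\fn$. Consider the
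vector field $Z=(Y(k),-Y'(k))$ in the variables $(g,k)$. Along $Z$, the point $g$ has velocity
$Y\in\fa\oplus\fn$, and $gk$ has velocity $\Ad(k^{-1})Y-Y'\in\fa\oplus\bar\fn$. Modulo $\fk$, these two vectors
equal $\Ad(wn)H$ and $\Ad(\bar p^{-1})H$. Since $\fa$ is orthogonal to $\fk$ and to all root spaces, their
$\fa$-components are $wH$ and $H$. By \eqref{BV},
\[
Z\big(T^+(g)T^-(gk)\big)=\zeta\,T^+(g)T^-(gk),\qquad\zeta=(\lambda-\rho)(wH)+(\rho-\mu)(H).
\]
The number $\zeta$ is constant. As $w^{-1}\Im\lambda$ and $\Im\mu$ lie in different chambers, we can choose $H$
so that $|\zeta|\ge d$. The field $Z$ is linear in $H$ and does not otherwise involve $\lambda,\mu$. Apply
Lemma~\ref{apriori} to $I(a\otimes v)=\zeta^{-2}I\big(({}^tZ)^2(a\otimes v)\big)$.
\end{proof}

\section{The Iwasawa phase}\label{phase}

\subsection{A simultaneous Morse lemma}

\begin{lem}\label{morse}
There are coordinates $x=(x_i)$ on $N$, centered at $e$, in which
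\[
\Theta=\tfrac12\sum_ix_i^2H_{\alpha_i},\qquad dn=J(x)\,dx,\qquad\nabla J(0)=0,
\]
and whose $i$-th axis is a curve $x_i\mapsto\exp\big((x_i+O(x_i^3))Y_i\big)$.
\end{lem}

\begin{proof}
We work with $\Hc$ on $\bar N$ and apply $\theta$ at the end. Let
$\bar N_\beta=\exp(\fg_{-\beta}+\fg_{-2\beta})$ and $\bar N_w=\bar N\cap w^{-1}Nw$. We claim that there is a
diffeomorphism $\prod\bar N_\beta\to\bar N_w$, the product being over the $\beta\in\Sigma_0^+$ with $w\beta<0$,
with three properties. It is the inclusion on each factor. It turns $\Hc$ into $\sum\Hc(\bar n_\beta)$. It turns
Haar measure into $\prod e^{l_\beta(\Hc(\bar n_\beta))}d\bar n_\beta$, for some $l_\beta\in\fa^*$.

Argue by induction on the length of $w$. Write $w=s_\alpha w'$ with $\alpha$ simple and $w'$ shorter, and put
$\beta=w'^{-1}\alpha>0$. Then $\bar N_w=\bar N_\beta\bar N_{w'}$, and Haar measure is the product measure. Let
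$U$ be the unipotent group with roots $w'^{-1}(\Sigma^+\setminus\{\alpha,2\alpha\})$. We have
$U\cap\bar N=\bar N_{w'}$, so $\bar N_{w'}\simeq U/(U\cap N)$. The group $AN_\beta$, where
$N_\beta=\theta\bar N_\beta$, normalizes $U$ and $N$. It therefore acts on $\bar N_{w'}$ by the rule
$b\bar n'b^{-1}\in(b\cdot\bar n')(U\cap N)$. This action fixes $e$ and multiplies Haar measure by a character,
which is trivial on $N_\beta$. If $\bar n_\beta=kb$ with $k\in K$ and $b\in AN_\beta$, then
\[
\Hc(\bar n_\beta\bar n')=\Hc(b\bar n'b^{-1}b)=\Hc(b\cdot\bar n')+\Hc(\bar n_\beta).
\]
Taking $(\bar n_\beta,b\cdot\bar n')$ as new variables proves the claim. We apply it to the longest element of $\Wg$.

For $Y\in\fg_{-\beta}$ and $Z\in\fg_{-2\beta}$, the rank one formula \cite[Ch.~II, \S6]{H2} reads
\[
\Hc(\exp(Y+Z))=\frac1{2|\beta|^2}
\log\Big(\big(1+\tfrac12|\beta|^2|Y|^2\big)^2+2|\beta|^2|Z|^2\Big)H_\beta .
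\]
This equals $\frac12f_1|Y|^2H_\beta+\frac12f_2|Z|^2H_{2\beta}$, where $f_1,f_2$ are smooth functions of
$(|Y|^2,|Z|^2)$ equal to $1$ at the origin. Take the components of $\sqrt{f_1}\,Y$ and $\sqrt{f_2}\,Z$ in the basis
$(\theta Y_i)$ as coordinates. This last change of variables is odd, so $J$ is even.
\end{proof}

Fix a small closed cube $\mathcal Q$ centered at $0$ in these coordinates, contained in $G_1$. Let $\mathcal D_{\mathcal Q}$
be the space of smooth functions supported in $\mathcal Q$, and fix $\chi_0\in\mathcal D_{\mathcal Q}$ equal to $1$ near $0$. Put
\[
z_i=\langle\mu,\alpha_i\rangle,\qquad\tau_i=\Im z_i,\qquad
\varpi=\prod_i|\tau_i|^{-1/2},\qquad \mathbf e(x)=\exp\Big(-\frac{\sqrt{-1}}2\sum_i\tau_ix_i^2\Big).
\]
We have $|\tau_i|\ge cd$, but the ratios of the $\tau_i$ are not controlled.

\subsection{Stationary phase}

\begin{lem}\label{statphase}
We have $|\mathbf c(\mu)|\asymp\varpi$, and there is $p_1$ such that for $F\in C^\infty(N)$
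\[
\int_N\chi_0\,e^{-(\mu+\rho)(\Theta)}F\,dn
=\mathbf c(\mu)\,(F+D_\mu F)(e)+O\big(\varpi d^{-2}\|F\|_{C^{p_1}(\mathcal Q)}\big).
\]
\end{lem}

\begin{proof}
For $u\in\mathcal D_{\mathcal Q}$ we have
\begin{equation}\label{gauss}
\int e^{-\frac12\sum z_ix_i^2}u\,dx=\prod_i\Big(\frac{2\pi}{z_i}\Big)^{1/2}
\Big(u(0)+\sum_i\frac{\partial_i^2u(0)}{2z_i}+O(d^{-2}\|u\|_{C^{p_1}})\Big).
\end{equation}
For imaginary $z_i$, this follows from Parseval's formula and Taylor's formula for the unimodular function
$\exp(-\sum\xi_i^2/2z_i)$. In general the $\Re z_i$ are bounded; one absorbs them into $u$ and expands again in $1/z_i$.

Take $u=\chi_0J_1F$ with $J_1=e^{-\rho(\Theta)}J$. By Lemma~\ref{morse}, $\nabla J_1(0)=0$ and
$\partial_i^2F(0)=Y_i^2F(e)$. We obtain the formula of the lemma with $\mathbf c(\mu)$ replaced by
\[
\tilde{\mathbf c}(\mu)=\prod_i(2\pi/z_i)^{1/2}\Big(J_1(0)+\sum_i\frac{\partial_i^2J_1(0)}{2z_i}\Big).
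\]
Stirling's formula, applied to each factor in \eqref{GK}, gives $|\mathbf c(\mu)|\asymp\varpi$ and an expansion
\[
\mathbf c(\mu)=\prod_iz_i^{-1/2}\Big(b+\sum_i\frac{b_i}{z_i}+O\big(\max_i|z_i|^{-2}\big)\Big),
\qquad|\arg z_i|\le\pi-\epsilon,\quad|z_i|\ge\epsilon,
\]
with constants $b,b_i$. Now let $\mu=t\mu_0$ with $\mu_0$ real and in the open positive chamber. By the proof of
Lemma~\ref{morse}, $\mu_0(\Theta)$ is proper on $N$ and positive away from $e$. Laplace's method, applied to the
integral in \eqref{GK}, gives $\mathbf c(t\mu_0)=\tilde{\mathbf c}(t\mu_0)(1+O(t^{-2}))$. So the main terms of the
expansion agree with $\tilde{\mathbf c}$ on the chamber, and therefore identically. Thus
$\mathbf c(\mu)=\tilde{\mathbf c}(\mu)+O(\varpi d^{-2})$ in our range of $\mu$.
\end{proof}

\subsection{A division lemma}
We call a family of linear maps on $\mathcal D_{\mathcal Q}$ \emph{uniformly bounded} if each $C^p$ norm of the image of $u$
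is at most $C\|u\|_{C^{p'}}$, with $C$ and $p'$ independent of $\mu$.

\begin{lem}\label{division}
There is $\chi\in\mathcal D_{\mathcal Q}$, depending on $\mu$ but bounded in every $C^p$, with
$|\int\chi\mathbf e\,dx|\ge c\varpi$, and there are uniformly bounded linear maps $\kappa:\mathcal D_{\mathcal Q}\to\C$ and
$R_i:\mathcal D_{\mathcal Q}\to\mathcal D_{\mathcal Q}$, such that
\[
u\,\mathbf e=\kappa(u)\,\chi\,\mathbf e+\sum_i\partial_i(\mathbf e\,R_iu).
\]
\end{lem}

\begin{proof}
Since $\mathbf e$ is a product, we may treat the variables one after another, the remaining ones being parameters.
So let $\mathbf e=e^{-i\tau x^2/2}$ on an interval. Fix a cutoff $\chi_1\ge0$ equal to $1$ near $0$. By \eqref{gauss},
$|\int\chi_1\mathbf e|\ge c|\tau|^{-1/2}$ for $|\tau|$ larger than some $\tau_0$. Take $\chi=\chi_1$ in that case, and
$\chi=\chi_1\bar{\mathbf e}$ otherwise. The required decomposition exists and is unique:
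\[
\kappa(u)=\frac{\int u\mathbf e}{\int\chi\mathbf e},\qquad
R_1u(x)=\bar{\mathbf e}(x)\int_{-\infty}^x\big(u-\kappa(u)\chi\big)\mathbf e .
\]
These formulae give
\begin{equation}\label{crude}
|\kappa(u)|+\|R_1u\|_{C^p}\le C(1+|\tau|)^{p+1}\|u\|_{C^p},
\end{equation}
which suffices for $|\tau|\le\tau_0$. For $|\tau|>\tau_0$, write $u=u(0)\chi+xu^\flat$. Then
\[
u\mathbf e=u(0)\chi\mathbf e+\partial\Big(\frac i\tau u^\flat\mathbf e\Big)-\frac i\tau(\partial u^\flat)\,\mathbf e .
\]
The map $u\mapsto u^\flat$ is continuous and independent of $\tau$. After $p+1$ such steps the last term carries the
factor $\tau^{-p-1}$, and we apply \eqref{crude} to it.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{proof}

For $a\in C_c^\infty(G)$ define a smooth function on $N$ by
\[
F_a(n)=\int_Ga(g)T^+(g)T^-(gn)\,dg=(T^+T^-)(a^{n^{-1}}).
\]
Thus $PS(a)=\mathbf c(\mu)F_a(e)$. We have $T^-(gk(n))=e^{(\rho-\mu)(\Theta(n))}T^-(gn)$. Hence, for $v$ supported in the open cell,
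\begin{equation}\label{Lr}
I(a\otimes v)=\int_Nv(k(n))\,e^{-(\mu+\rho)(\Theta(n))}F_a(n)\,dn .
\end{equation}
This is a localized form of the intertwining formula of \cite{AZ1}, whose kernel is $(1+u^2)^{-\frac12-ir}$.

\subsection{The uniform bound}

\begin{prop}\label{uniform}
There is $p$ such that $\varpi\,|F_a(e)|\le C\|a\|_{C^p}$ for $a$ supported in $G_2$.
\end{prop}

\begin{proof}
Fix $H\in\fa$ with $\alpha(H)\ge1$ for all $\alpha\in\Sigma^+$. For $t\ge0$ and $u\in\mathcal D_{\mathcal Q}$ put
\[
F_a^t(n)=F_a(e^{-tH}ne^{tH}),\qquad M_t(a,u)=\int F_a^t\,u\,\mathbf e\,dx .
\]
Say that $\sigma\ge0$ is \emph{admissible} if there are $C,p$, depending only on $G$, $R$ and $\sigma$, such that
\[
|M_t(a,u)|\le Ce^{\sigma t}\|a\|_{C^p}\|u\|_{C^p}
\]
for all $t\ge0$, all $u\in\mathcal D_{\mathcal Q}$ and all $a$ supported in $G_2$.

By \eqref{BV}, $F_a^t=e^{t(\lambda-\mu)(H)}F_{a^{\exp tH}}$. By \eqref{Lr} and Lemma~\ref{morse}, it follows that
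\[
M_t(a,u)=e^{t(\lambda-\mu)(H)}I(a^{\exp tH}\otimes v),\qquad v\circ k=u\,e^{(\Re\mu+\rho)(\Theta)}/J .
\]
The function $a^{\exp tH}$ is supported in $G_{2+t|H|}$, and its $C^{p_0}$ norm is at most $Ce^{Ct}\|a\|_{C^{p_0}}$.
Lemma~\ref{apriori} shows that some $\sigma\in\frac12+\Z$ is admissible.

Let $\sigma$ be admissible. If $\tilde Y_i$ is the right invariant field on $N$ defined by $Y_i$, then
\[
\tilde Y_iF_a^t=-e^{-t\alpha_i(H)}F^t_{Y_ia}.
\]
Any fixed vector field $V$ on $\mathcal Q$ is a combination of the $\tilde Y_i$ with smooth coefficients. Therefore
\begin{equation}\label{gain}
\Big|\int(VF_a^t)\,u\,\mathbf e\,dx\Big|\le Ce^{(\sigma-1)t}\|a\|_{C^{p+1}}\|u\|_{C^p}.
\end{equation}
We use this twice. First take for $V$ the generator of the flow $n\mapsto e^{-tH}ne^{tH}$, so that
$VF_a^t=\partial_tF_a^t$. Then take $V=\partial_i$, after applying Lemma~\ref{division} and integrating by parts. For a
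suitable $p'$ we get
\begin{align*}
\partial_tM_t(a,\chi)&=O\big(e^{(\sigma-1)t}\|a\|_{C^{p'}}\big),\\
M_t(a,u)&=\kappa(u)M_t(a,\chi)+O\big(e^{(\sigma-1)t}\|a\|_{C^{p'}}\|u\|_{C^{p'}}\big).
\end{align*}
Integrate the first relation from $t=0$ and insert the result in the second. If $\sigma\ne1$, this shows that
$\max(\sigma-1,0)$ is admissible. After finitely many steps, $0$ is admissible.

As $t\to\infty$, $F_a^t$ tends to the constant $F_a(e)$ uniformly on $\mathcal Q$. So
$M_t(a,\chi)\to F_a(e)\int\chi\mathbf e\,dx$, and the proposition follows from $|\int\chi\mathbf e\,dx|\ge c\varpi$.
\end{proof}

\subsection{Completion of the proof}
The bound \eqref{E0} follows from Lemma~\ref{apriori}, Proposition~\ref{uniform} and $|\mathbf c(\mu)|\asymp\varpi$.
Let $a$ be supported in $G_1$. Applying the proposition to the right translates of $a$ and of its derivatives, we find
\[
\varpi\,\|F_a\|_{C^{p_1}(\mathcal Q)}\le C\|a\|_{C^{p+p_1}} .
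\]
Regard $\chi_0$ as a function on $B$ and write $W(a)=I(a\otimes\chi_0)+I(a\otimes(1-\chi_0))$. By Lemma~\ref{offdiag} the second
term is $O(d^{-2})$. By \eqref{Lr}, Lemma~\ref{statphase} and the identity $Y_i^2F_a(e)=F_{Y_i^2a}(e)$, the first term is
$PS(a)+PS(D_\mu a)+O(d^{-2})$. This proves \eqref{E2}, and \eqref{E1} follows from \eqref{E2} and \eqref{E0}. \qed

\medskip
The same argument, with $F_a$ replaced by $(v\circ k)F_a$, shows that for any fixed $v\in C^\infty(B)$
\begin{equation}\label{symbol}
I(a\otimes v)=v(eM)\,W(a)+O_v\big(d^{-1}\|a\|_{C^p}\big).
\end{equation}

\section{Proof of Theorem \ref{global} and Corollary \ref{lift}}

\subsection{Passage to the quotient}
By uniqueness $T^\pm$ are $\Gamma$-invariant, and so are $W$ and $PS$. Fix a smooth $\xi\ge0$ supported in $G_1$ with
$\int\xi=1$. A $\Gamma$-invariant distribution $\mathcal U$ on $G$ acts on $a\in C_c^\infty(\GG)$ by
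\begin{equation}\label{unfold}
\mathcal U(a)=\int_{\GG}\mathcal U\big(\xi(y^{-1}\cdot)\,a\big)\,dy .
\end{equation}
Let $R\ge|\rho|+1$, and apply Theorem~\ref{local} to $\phi(y\,\cdot)$ and $\psi(y\,\cdot)$. Each estimate acquires the factor
$\|\phi(y\,\cdot)\|_R\|\psi(y\,\cdot)\|_R$. By Fubini's theorem,
\[
\int_{\GG}\|\phi(y\,\cdot)\|_R^2\,dy=\int_Ge^{-2R|g|}\,dg<\infty,
\]
and likewise for $\psi$. So that factor is integrable, with a bound independent of $\Gamma$.

Thus \eqref{unfold} defines $W(a)$ and $PS(a)$ for $a$ with bounded derivatives. By dominated convergence, these
extensions are continuous along sequences which are bounded in each $C^p$ and converge locally in $C^\infty$. Every
such $a$ is a limit of compactly supported functions in this sense. Integrating \eqref{E0}--\eqref{E2} in $y$ proves (i).
The estimate \eqref{symbol} passes to the quotient in the same way.

\subsection{The exact formula}
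Here $\lambda=\mu$ is fixed, $R\ge1/d(\lambda)$, and constants may depend on $\lambda$ and $H$. By \eqref{unfold} and
dominated convergence, (ii) follows from the next local statement. The pairing formula is the case $a=1$, since
$W(a)=\int a\phi\psi$ for right $K$-invariant $a$.

\begin{prop}
Let $\lambda,H$ be as in Theorem~\ref{global}, let $\phi\in\E_\lambda$, $\psi\in\E_{-\lambda}$ have finite norms $\|\cdot\|_R$,
and let $a$ be supported in $G_1$. Then
\[
\sup_{t\ge0}|W(a^{\exp tH})|\le C\|a\|_{C^p}\|\phi\|_R\|\psi\|_R,
\]
and the mean of $W(a^{\exp tH})$ over $[0,T]$ tends to $PS(a)$.
\end{prop}

\begin{proof}
We adapt the usual method for finding the exponents of a matrix coefficient. Rescale $H$ so that $\alpha(H)\ge1$ on
$\Sigma^+$. For $D$ in the enveloping algebra $U(\fg)$, put
\[
m_t(a,D)=\int_Ga^{\exp tH}\,T^+\,D\psi\,dg .
\]
Differentiating the Poisson formula shows that $D\psi=\psi_v$ for some $v$ independent of $\psi$. By Lemma~\ref{apriori}
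there is $\sigma\in\frac12+\Z$, independent of $D$, such that
\begin{equation}\label{adm}
|m_t(a,D)|\le C_De^{\sigma t}\|a\|_{C^{p_D}}\|\phi\|_R\|\psi\|_R\qquad\text{for all }D .
\end{equation}
Integration by parts and \eqref{BV} give
\begin{equation}\label{ibp}
\begin{aligned}
m_t(a,Y_iD)&=-e^{-t\alpha_i(H)}m_t(Y_ia,D),\\
\partial_tm_t(a,D)&=-m_t\big(a,(H+(\lambda-\rho)(H))D\big).
\end{aligned}
\end{equation}

Let $\mathcal I$ be the left ideal annihilating $\E_{-\lambda}$. It contains $\fk$, so the left $\fa$-module
$U(\fg)/(\fn U(\fg)+\mathcal I)$ is a quotient of the polynomial ring $S(\fa)$. By Harish-Chandra's isomorphism, the kernel
contains $q(\cdot-\rho)-q(-\lambda)$ for each $\Wg$-invariant polynomial $q$. As $\lambda$ is regular, these polynomials
generate the ideal of the finite set $\rho-\Wg\lambda$. Modulo $\fn U(\fg)+\mathcal I$, every $D$ is therefore a sum
$\sum_wD_w$ with $HD_w\equiv(\rho-w\lambda)(H)D_w$. From \eqref{adm} and \eqref{ibp} we get
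\begin{align*}
m_t(a,D)&=\sum_wm_t(a,D_w)+O(e^{(\sigma-1)t}),\\
\partial_tm_t(a,D_w)&=(w\lambda-\lambda)(H)\,m_t(a,D_w)+O(e^{(\sigma-1)t}),
\end{align*}
with constants of the form appearing in \eqref{adm}. The numbers $(w\lambda-\lambda)(H)$ are imaginary, so \eqref{adm} holds with
$\max(\sigma-1,0)$ in place of $\sigma$. By iteration it holds with $\sigma=0$, which is the stated bound. The errors are now
$O(e^{-t})$, so each $e^{-t(w\lambda-\lambda)(H)}m_t(a,D_w)$ converges. Hence the mean of $m_t(a,1)=W(a^{\exp tH})$ has a limit.

This limit and $PS(a)$ are both linear in $\psi$ and continuous for $\|\cdot\|_R$. Left translation by $K$ is unitary for that
norm, so it suffices to compare them for $K$-finite $\psi$. In that case we insert \eqref{HC} in
\[
W(a^{\exp tH})=e^{t(\rho-\lambda)(H)}\int_Ga(g)T^+(g)\,\psi(ge^{-tH})\,dg .
\]
The first term gives $PS(a)$, and the others have mean zero.
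\end{proof}

\subsection{Proof of Corollary \ref{lift}}
Only positivity remains to be shown. As in \cite{SV}, we compare $W$ with the densities $|\phi_v|^2$. Drop the index $j$,
let $\psi=\bar\phi$, and let $v$ be $K$-finite with $\|v\|_{L^2}=1$. The maps $v\mapsto\phi_v$ and $v\mapsto\psi_v$ intertwine irreducible
unitary principal series with $L^2(\GG)$. By Schur's lemma, $\|\phi_v\|=\|\psi_{\bar v}\|=1$. A change of variables gives
\[
\int_{\GG}a\,\phi_v\psi_{\bar v}\,dg=I(F),\qquad F(g,k)=\int_Ka(gk_1^{-1})\,v(k_1)\bar v(k_1k)\,dk_1 .
\]
Here $F$ is a finite sum of products. By \eqref{symbol}, the left side is $W(a_v)+O(1/d)$, where
$a_v=\int_Ka^{k^{-1}}|v(k)|^2dk$. Taking $a=1$ we find $\int\phi_v\psi_{\bar v}\to1$, so
$\psi_{\bar v}-\overline{\phi_v}\to0$ in $L^2$. Therefore $W(a_v)=\int a|\phi_v|^2+o(1)$. Every limit point $\omega$ thus satisfies
$\omega(a_v)\ge0$ for $0\le a\in C_c^\infty(\GG)$. Letting $|v|^2dk$ tend to the Haar measure of $M$ gives $\omega(a)\ge0$. \qed

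\section{Proof of Theorem \ref{sharp}}

\noindent{\bf (i)} Let $\mu=\lambda$, let $T^-|_K$ be the Dirac mass at $eM$, and put $\phi=\bar\psi$. Then $\psi$ is a plane wave.
Its modulus is independent of $\lambda$ and at most $e^{|\rho||g|}$, so $\|\psi\|_R$ is a finite constant. Moreover $PS(a)$
depends only on the restriction of $a$ to $\bar P$.

Fix a nonzero right $K$-invariant $a_0\ge0$ supported in $G_1$. Then $c_1=W(a_0)=\int a_0|\psi|^2$ is a positive constant, and
$PS(a_0)=c_1+O(1/d)$. On the open set $\bar PN$ write $g=\bar p\exp(\sum y_lY_l)$. Put $a_i=\frac12y_i^2\eta(y)a_0$, where
$\eta$ is a compactly supported cutoff equal to $1$ near $0$. On $\bar P$ we have $Y_l^2a_i=\delta_{il}a_0$. By \eqref{E2},
\[
W(a_i)-PS(a_i)=\frac{c_1}{2\langle\lambda,\alpha_i\rangle}+O(d^{-2}).
\]
Choose $i$ with $|\langle\lambda,\alpha_i\rangle|=|\alpha_i|\,d(\lambda)$, and normalize $\phi$.

\medskip
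\noindent{\bf (ii)} Fix a real normalized eigenfunction $\phi$ on the first surface, with parameter $\lambda$ such that
$d(\lambda)\ge1$. Let $\phi_j'$ run through normalized eigenfunctions of the second surface, with eigenvalues tending to infinity.
By the pairing formula, the difference $W_j-PS_j$ for $\phi\otimes\phi_j'$ takes the value $W_\phi(a)-PS_\phi(a)$ on $a\otimes1$.
So it suffices to see that $W_\phi$ is not flow invariant. For $0\ne H\in\fa$ we have
$HW_\phi=T^+\cdot\big(H\phi+(\lambda-\rho)(H)\phi\big)$. The second factor has nonzero imaginary part wherever $\phi\ne0$.
Invariance would force $T^+$, and hence $\phi$, to vanish over $\{\phi\ne0\}$, which is absurd.

\medskip
\noindent{\bf (iii)} Let $\alpha$ be the short root, and let $\Delta_l$ be the sum of the $Y_i^2$ with $\alpha_i=l\alpha$. By
\eqref{E0} we may pass to a subsequence along which $W_j\to\omega$ and $\Im\lambda_j$ stays in one chamber. By \eqref{E2},
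$d(\lambda_j)(W_j-PS_j)$ tends to a nonzero constant times $(\Delta_1+\frac12\Delta_2)\omega$. This vanishes if $\omega$ is a multiple of
Haar measure.

Conversely, suppose that it vanishes. The measure $\omega$ is $A$-invariant, and $\Delta_1,\Delta_2$ have different weights under $A$,
so $\Delta_1\omega=0$. For $a\in C_c^\infty(\GG)$, the bounded function $f(n)=\omega(a^n)$ then satisfies
$\sum_{\alpha_i=\alpha}\tilde Y_i^2f=0$. This operator is hypoelliptic, since $\fg_\alpha$ generates $\fn$. Hence
$|\nabla f(e)|\le C\sup|f|$ for all its bounded solutions. Applying this to the dilates and right translates of $f$ shows that $f$ is constant.

Thus $\omega$ is $P$-invariant, that is, it transforms like $T^+$ with $\lambda=\rho$. Its $K$-average is a nonnegative harmonic function
on $\Gamma\backslash X$. This space is complete and has finite volume, so the function is constant. Since $\Pc_\rho$ is injective, $\omega$ is
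a multiple of Haar measure. \qed

\section{Dynamical zeta functions: proof of Theorem \ref{zeta}}

Let $H=H_\alpha$ and $h_t=e^{tH}$. For $\Re\zeta>0$ define a distribution on $\GG\times\GG$ by
\[
B_\zeta[\Sc]=\int_0^\infty e^{-\zeta t}\int_{\GG}\Sc(g,gh_t)\,dg\,dt .
\]
It is the kernel of the resolvent of the flow. We first express $\Zc$ through the values of $B_\zeta$ on smooth compactly supported
functions. This is an exact version of Margulis' closing argument \cite{M}, and it makes wave front estimates unnecessary.

\subsection{Closed geodesics and the resolvent}
Let $\delta_q$ be the dilation of $N$ and $\bar N$ which multiplies $\fg_{\pm l\alpha}$ by $q^l$. Normalize $d\bar n$ so that
$dg=dm\,dt\,d\bar n\,dn$ for $g=mh_t\bar nn$. Fix $\chi\in C_c^\infty(\R)$ and put $\hat\chi(s)=\int\chi(\tau)e^{s\tau}d\tau$. Fix also a nonnegative
$\eta\in C_c^\infty(N\times\bar N)$ of integral one, invariant under conjugation by $M$ in each variable. Define
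\[
\Psi_q(n,m,\tau,\bar n)=n\,(\delta_q\bar n)\,m^{-1}h_{-\tau}\,\bar n^{-1}(\delta_qn)^{-1}.
\]
The map $\Psi_0$ is a diffeomorphism of $N\times M\times\R\times\bar N$ onto the open set $N\bar P$. So for small $|q|$, $\Psi_q$ embeds a fixed
relatively compact neighborhood of the support of $\eta\chi$. For $u=\Psi_q(n,m,\tau,\bar n)$ in its image, put
\[
S_q(g,u)=\frac{a(g\,n\,\delta_q\bar n)\,\eta(n,\bar n)\,\chi(\tau)}
{\det\big(1-\delta_{qe^{-\tau}}\Ad(m^{-1})|_\fn\big)},
\]
and put $S_q=0$ elsewhere. Then $\Sc_q(g,g')=\sum_{\gamma\in\Gamma}S_q(g,g^{-1}\gamma^{-1}g')$ is smooth in $(q,g,g')$, and is supported in a fixed
compact subset of $\GG\times\GG$. Let $\Sc^{(l)}$ be its Taylor coefficients at $q=0$.

\begin{lem}\label{closing}
For each $L\ge1$, the function $\hat\chi(s)\Zc(s;a)-\sum_{l<L}B_{s-2\rho+l}[\Sc^{(l)}]$ extends holomorphically to $\Re s>2\rho-L$.
Each $\Sc^{(l)}$ is right $M$-finite in $g'$, and $\Sc^{(0)}$ is $M\times M$-invariant.
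\end{lem}

\begin{proof}
Let $t\ge t_0$ be large, $q=e^{-t}$ and $x=n\,\delta_q\bar n$. The equation $g^{-1}\gamma^{-1}gh_t=\Psi_q(n,m,\tau,\bar n)$ is equivalent to
$g^{-1}\gamma g=x\,mh_{t+\tau}\,x^{-1}$. It can hold only if $\gamma=g_\gamma m_\gamma h_{L_\gamma}g_\gamma^{-1}$ is loxodromic. It then says that
$\tau=L_\gamma-t$, that $g=g_\gamma bx^{-1}$ with $b\in MA$, and that $m=b^{-1}m_\gamma b$. In these variables $dg=q^{2\rho}db\,d\bar n\,dn$. The
centralizer of $\gamma$ in $\Gamma$ is generated by $\gamma_0$. Unfolding over conjugacy classes therefore gives
\[
\int_{\GG}\Sc_{e^{-t}}(g,gh_t)\,dg=e^{-2\rho t}\sum_\gamma\frac{\chi(L_\gamma-t)}{\det(1-P_\gamma)}\int_{\gamma_0}a .
\]
The left side is bounded. Taking $a,\chi\ge0$, we see that $\Zc$ converges absolutely for $\Re s>2\rho$. Now multiply by $e^{(2\rho-s)t}$ and
integrate over $t\ge t_0$. Only finitely many closed geodesics of bounded length meet the support of $a$, so the right side gives
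$\hat\chi(s)\Zc(s;a)$ up to an entire function. Taylor's formula on the left proves the first assertion.

For $m'\in M$ put $E=\delta_q\Ad(m')$, $E'=\delta_q\Ad(m')^{-1}$, $\bar n_1=m'^{-1}\bar nm'$ and $m_1=m'^{-1}m$. Then
\[
\Psi_q(n,m,\tau,\bar n)\,m'=n\,(E\bar n_1)\,m_1^{-1}h_{-\tau}\,\bar n_1^{-1}(E'n)^{-1}.
\]
In the variables $(n,m_1,\tau,\bar n_1)$, the formula for $S_q$ also involves $q$ and $m'$ only through $E$ and $E'$. Both expressions make sense for
arbitrary small linear maps $E,E'$, acting in exponential coordinates. So $S_q(g,um'^{-1})$ is a smooth function of $(g,u,E,E')$. Its Taylor
coefficients in $q$ are therefore polynomials in the entries of $\Ad(m')^{\pm1}$, and the one of order zero does not depend on $m'$. Finally,
$\Sc_q$ is invariant under the diagonal action of $M$.
\end{proof}

\subsection{The resolvent at the critical line}

\begin{lem}\label{resolvent}
The family $B_\zeta$ extends holomorphically to $\{\Re\zeta>-\rho,\ \Im\zeta\ne0\}$. For real $r\ne0$, the limit
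$\Lambda=\lim_{\epsilon\downarrow0}\epsilon B_{-\rho+ir+\epsilon}$ exists, and its $M\times M$-average is
$\mathbf c(ir)\sum_jT_j^+\otimes T_j^-$. Here $T_j^+$ and $T_j^-$ are the boundary values of $\phi_j$ and $\bar\phi_j$.
\end{lem}

\begin{proof}
We use the Casimir equation for correlations, as in \cite{Ra}. Regard $B_\zeta$ as a bilinear form on the smooth vectors of $L^2(\GG)$. Put
$\bar Y_i=-\theta Y_i$ and $l_i=\alpha_i(H)\in\{1,2\}$. Integration by parts gives
\begin{equation}\label{rel}
\begin{gathered}
B_\zeta(f_1,Hf_2)=-B_\zeta(Hf_1,f_2)=\zeta B_\zeta(f_1,f_2)-\textstyle\int f_1f_2,\\
B_\zeta(f_1,\bar Y_if_2)=-B_{\zeta+l_i}(\bar Y_if_1,f_2),\qquad
B_\zeta(Y_if_1,f_2)=-B_{\zeta+l_i}(f_1,Y_if_2).
\end{gathered}
\end{equation}
The difference of the Casimir operators of $G$ and $M$ is $\Omega'=H^2+2\rho H+2\sum\bar Y_iY_i$. It is essentially self-adjoint and commutes with
the Casimir operators of $G$ and $K$, hence with the elliptic operator which defines the Sobolev norms. So bounded functions of $\Omega'$ are bounded in
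these norms. By \eqref{rel},
\[
B_\zeta(f_1,f_2)=B'_\zeta\big(f_1,(\zeta(\zeta+2\rho)-\Omega')^{-1}f_2\big),
\]
where
\[
B'_\zeta(f_1,f_2)=\int f_1\,(\zeta+2\rho+H)f_2+2\sum_iB_{\zeta+l_i}(\bar Y_if_1,Y_if_2).
\]
In the stated region $\zeta(\zeta+2\rho)$ is not real. So these formulae continue $B_\zeta$ to that region, one unit strip at a time, as a continuous
bilinear form, and hence as a distribution by the kernel theorem. The form $B'_\zeta$ is then holomorphic near $\zeta_0=-\rho+ir$. By the spectral theorem,
\[
\Lambda(f_1,f_2)=(2ir)^{-1}B'_{\zeta_0}(f_1,\Pi f_2),
\]
where $\Pi$ is the orthogonal projection onto $\ker(\Omega'+\rho^2+r^2)$. In particular $\Lambda(f_1,f_2)=\Lambda(f_1,\Pi f_2)$.

Passing to the limit in \eqref{rel} shows that $\Lambda$ transforms under $AN$ like $T^+$ in the first variable, and under $A\bar N$ like $T^-$ in the
second, with $\lambda=\mu=ir$. By injectivity of the Poisson transform, its $M\times M$-average is determined by its $K\times K$-average. So let $f_1,f_2$
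be $K$-invariant. Then $\Pi f_2\in\E_{ir}$, and
\[
\int f_1(g)\,\Pi f_2(gh_t)\,dg=\varphi_{ir}(h_t)\int f_1\,\Pi f_2 ,
\]
where $\varphi_{ir}$ is the spherical function. Since $e^{\rho t}\varphi_{ir}(h_t)=\mathbf c(ir)e^{irt}+\mathbf c(-ir)e^{-irt}+O(e^{-t})$, we get
\[
\Lambda(f_1,f_2)=\mathbf c(ir)\sum_j\int f_1\phi_j\int f_2\bar\phi_j ,
\]
as required.

It remains to check convergence when the basis is infinite. The mean value property and Bessel's inequality bound $\sum_j|\phi_j(g)|^2$ by
$C\#\{\gamma:|g^{-1}\gamma g|\le C\}$, which is $O(e^{C|g|})$. Hence $\sum_j\|\phi_j\|_R^2<\infty$ for large $R$, and $\sum_jT_j^+\otimes T_j^-$ converges in
$\mathcal D'$ by Proposition~\ref{Ktype}.
\end{proof}

\subsection{Completion of the proof}
For any given $s$ we may choose $\chi$ with $\hat\chi(s)\ne0$. The two lemmas then give the holomorphic extension of $\Zc$. The terms with $l\ge1$ are
holomorphic near $\rho+ir$, so
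\[
\hat\chi(\rho+ir)\lim_{\epsilon\downarrow0}\epsilon\,\Zc(\rho+ir+\epsilon;a)
=\mathbf c(ir)\sum_j\int_{\GG}\int_GS_0(g,u)\,T_j^+(g)T_j^-(gu)\,du\,dg .
\]
For $u=nm^{-1}h_{-\tau}\bar n^{-1}$ we have $du=e^{2\rho\tau}dn\,dm\,d\tau\,d\bar n$ and
\[
T_j^+(g)T_j^-(gu)=e^{(ir-\rho)\tau}(T_j^+T_j^-)(gn),\qquad S_0(g,u)=a(gn)\eta(n,\bar n)\chi(\tau).
\]
The double integral is therefore $\hat\chi(\rho+ir)\,(T_j^+T_j^-)(a)$. This proves the formula for the limit.

Finally, let $\Gamma\backslash X$ be real hyperbolic and of finite volume. The distribution $B_\zeta$ is invariant under the diagonal action of $M$. By
Lemma~\ref{closing}, only finitely many $M$-types contribute to each $B_\zeta[\Sc^{(l)}]$. On an $M$-type $V$, $B_\zeta$ is the resolvent kernel of the geodesic
flow on the bundle $\GG\times_MV$. This resolvent continues meromorphically to $\C$ as an operator $C_c^\infty\to\mathcal D'$. For compact quotients see
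\cite{DZ}. For quotients with cusps it is the main theorem of \cite{GW}, in its version for admissible bundles, which include these associated bundles. The
cusps in \cite{GW} have toral cross-sections; this holds on a finite cover, and lifting $\Sc^{(l)}$ to that cover only multiplies $B_\zeta[\Sc^{(l)}]$ by the
degree. As $L$ is arbitrary in Lemma~\ref{closing}, $\Zc(s;a)$ is meromorphic on $\C$. \qed

\end{document}
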